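\documentclass[10pt, twoside, a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{Theo}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Prop}{Proposition}
\newtheorem{Lemma}{Lemma}

\def\RR{{\mathbb R}} \def\CC{{\mathbb C}} \def\one{{\mathbf 1}}
\def\cA{{\mathcal A}} \def\cL{{\mathcal L}} \def\cW{{\mathcal W}}
\def\cX{{\mathcal X}} \def\cY{{\mathcal Y}}
\def\eps{\varepsilon} \def\loc{{\rm loc}}

\begin{document}

\title{Uniqueness and convexity of concentrated co-rotating patches for the generalized surface quasi-geostrophic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the co-rotating patches with $N$-fold symmetry of the generalized surface quasi-geostrophic equation which are concentrated near the vertices of a regular polygon, for all $0<s<1$ and $N\geq2$. Up to rotations, there is exactly one weak solution made of $N$ small Jordan domains with given intensity, circulation and impulse. No regularity of the boundary and no bound on the energy is assumed. This solution is analytic and strictly convex, and it is the only maximizer of the energy in an annulus. In particular, the known variational and perturbative solutions coincide. For each $N$, the symmetry assumption can be removed except for finitely many values of $s$.
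\end{abstract}

\section{Introduction}

This paper deals with the generalized surface quasi-geostrophic equation
\begin{equation}
\label{gSQG}\tag{gSQG}
\partial_t\vartheta+v\cdot\nabla\vartheta=0,\qquad v=-\nabla^\perp K\vartheta,
\end{equation}
in the plane $\RR^2\simeq\CC$. Here $0<s<1$, and $K=(-\Delta)^{-s}$ is the convolution with
$$k_s(x)=\frac{c_s}{|x|^\beta},\qquad \beta:=2-2s,\qquad c_s:=\frac{\Gamma(1-s)}{2^{2s}\pi\Gamma(s)}.$$
The value $s=1/2$ gives the surface quasi-geostrophic equation~\cite{CMT}, and the Euler equation is the formal limit $s\to1$. Given $N\geq2$, unit point vortices placed at the points $p_j:=e^{2i\pi j/N}$ rotate rigidly with angular velocity
$$\alpha_*:=c_s(1-s)\sum_{n=1}^{N-1}\ell_n^{-\beta},\qquad \ell_n:=|1-p_n|.$$

Vortex patches which desingularize this motion have been built in two ways. The first one is variational, and is due to Turkington~\cite{Tur} for the Euler equation. Godard-Cadillac, Gravejat and Smets~\cite{GGS} carried it out for all $0<s<1$. They maximize the energy among functions bounded by a large number $\lambda$, and obtain a patch supported within distance $C/\sqrt\lambda$ of the vertices. They prove the weak formulation of the equation and the convergence of the angular velocity when $s\geq1/2$. They leave open whether each patch is convex, or even connected, and single out the range $s<1/2$ as the difficult one. For $s\geq1/2$, Cao, Qin, Zhan and Zou~\cite{CQZZ1,CQZZ2} treated other profiles, and found the limiting shape and the limit of the rescaled Lagrange multiplier. They point out that convexity remains open, and that the various constructions cannot be compared for lack of a uniqueness theorem.

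The second way applies the implicit function theorem to the contour dynamics equation. It was followed by Hmidi and Mateu~\cite{HM} and Garc\'ia~\cite{Gar} for $s>1/2$, and by Cao, Qin, Zhan and Zou~\cite{CQZZ3} for $s\leq1/2$, who also proved that their patches are smooth and convex. General non-degenerate configurations are handled in~\cite{HW,Cuba}. This method gives uniqueness only among boundaries already known to be close to a circle in a strong norm.

For steady Euler patches in a bounded domain, local uniqueness was proved in~\cite{CGPY}, and the regularity of all energy maximizers in~\cite{CWW}. Smooth travelling waves of~\eqref{gSQG} are studied from this point of view in~\cite{CLQ}. We know of no such result for patches of~\eqref{gSQG}. One obstacle is that for $s\leq1/2$ the stream function of a patch is not Lipschitz continuous, so that the boundary cannot be studied as a regular level set. The purpose of this paper is to prove uniqueness for all $0<s<1$, without assuming any regularity of the boundary.

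\bigskip

Let us fix the setting. We write $R_\phi\omega(x):=\omega(e^{-i\phi}x)$, and we call $\omega$ \emph{symmetric} if $R_{2\pi/N}\omega=\omega$. The circulation, the impulse and the energy are
$$M(\omega):=\int\omega,\qquad L(\omega):=\int|x|^2\omega,\qquad E(\omega):=\frac12\int\omega\,K\omega.$$
Let $\omega$ be bounded with compact support, let $\alpha\in\RR$, and consider the continuous function
$$\psi:=K\omega+\frac\alpha2|x|^2.$$
The pair $(\omega,\alpha)$ is a \emph{weak solution} if $K\omega\in W^{1,1}_\loc(\RR^2)$ and
\begin{equation}
\label{eq:weak}
\int_{\RR^2}\omega\,\nabla^\perp\psi\cdot\nabla\varphi=0\qquad\text{for all }\varphi\in C_c^\infty(\RR^2).
\end{equation}
This means that $R_{\alpha t}\omega$ solves~\eqref{gSQG} in the sense of distributions. The first condition only asks that the velocity be locally integrable. It always holds when $s\geq1/2$, since $K\omega\in W^{2s,q}_\loc$ for $1<q<\infty$.

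For $0<\delta<1/N$, a \emph{$\delta$-patch} with intensity $\lambda$ is a function
$$\omega=\lambda\sum_{j=0}^{N-1}\one_{\Omega_j},\quad\text{with }\Omega_j\text{ open},\quad\overline{\Omega_j}\subset B(p_j,\delta),\quad\lambda|\Omega_j|=1,\quad L(\omega)=N.$$
The last two conditions are normalizations when $\omega$ is symmetric. We define $\eps$ by $\lambda\pi\eps^2=1$, so that $\eps\leq\delta$. Finally, given $0<a<1<b$, we set $A:=\{a\leq|x|\leq b\}$ and
$$\cA_\lambda:=\big\{\omega\text{ symmetric}:\ 0\leq\omega\leq\lambda\one_A,\ M(\omega)=L(\omega)=N\big\}.$$

\begin{Theo}
\label{thm:main}
Let $0<s<1$ and $N\geq2$. There exist $\delta>0$ and, for each $\lambda\geq1/(\pi\delta^2)$, a weak solution $(\omega_\lambda,\alpha_\lambda)$ with $M(\omega_\lambda)=L(\omega_\lambda)=N$, such that the following statements hold.

\noindent$(i)$ We have $\omega_\lambda=\lambda\sum_j\one_{p_j\Omega_\lambda}$, where
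$$\Omega_\lambda=\big\{\rho_\lambda+\eps re^{i\theta}:0\leq r<e^{f_\lambda(\theta)}\big\},$$
$\rho_\lambda>0$, and $f_\lambda$ is even and real-analytic. The curve $\partial\Omega_\lambda$ has positive curvature, and the function $\psi_\lambda:=K\omega_\lambda+\alpha_\lambda|x|^2/2$ takes a constant value $\mu_\lambda$ on it.

\noindent$(ii)$ Let $(\omega,\alpha)$ be a weak solution, where $\omega$ is a symmetric $\delta$-patch with intensity $\lambda$. Assume either that the sets $\Omega_j$ are Jordan domains, or that $\psi$ is constant on each $\partial\Omega_j$. Then $\alpha=\alpha_\lambda$ and $\omega=R_\phi\omega_\lambda$ almost everywhere, for some angle $\phi$.

\noindent$(iii)$ There is a finite set $\Sigma_N\subset(0,1)$, which is empty for $N\leq4$, such that $(ii)$ holds without the symmetry assumption when $s\notin\Sigma_N$.

\noindent$(iv)$ If $\lambda$ is large enough, depending also on $a$ and $b$, the maximizers of $E$ on $\cA_\lambda$ are exactly the functions $R_\phi\omega_\lambda$. Moreover, $\omega_\lambda=\lambda\one_{\{\psi_\lambda>\mu_\lambda\}}$ almost everywhere in $A$.

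\noindent$(v)$ As $\lambda\to\infty$, we have $\rho_\lambda=1+O(\eps^2)$, $\alpha_\lambda=\alpha_*+O(\eps^2)$,
$$\mu_\lambda=\frac{c_s\Gamma(2s)}{\Gamma(1+s)^2}\,(\pi\lambda)^{1-s}+O(1),$$
and, in every $C^k$ norm,
$$f_\lambda(\theta)=-\frac{(1+s)(2-s)\Gamma(1+s)^2}{\Gamma(1+2s)}\bigg(\sum_{n=1}^{N-1}\frac{\cos(2\pi n/N)}{\ell_n^{4-2s}}\bigg)\eps^{4-2s}\cos2\theta+O(\eps^{5-2s}).$$
\end{Theo}

The main statements are $(ii)$, $(iii)$ and $(iv)$. The existence of smooth convex solutions is known, as recalled above. We include a short construction because it covers all $s$ at once, in the analytic class and with our normalization.

For $a=1/2$ and $b=2$, the admissible class of~\cite{GGS} is the subset of $\cA_\lambda$ obtained by confining each vortex to a fixed sector, and it contains $\omega_\lambda$ for large $\lambda$. By $(iv)$, the solution of~\cite[Theorem~1]{GGS} is therefore $\omega_\lambda$. For every $0<s<1$, it is thus unique, analytic and strictly convex, it satisfies~\eqref{eq:weak}, and both $\alpha_\lambda$ and $\mu_\lambda/\lambda^{1-s}$ converge. By $(ii)$, it also coincides, up to scaling and rotation, with the co-rotating solutions of~\cite{HM,Gar,CQZZ3}. Uniqueness has the following dynamical consequence.

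\begin{Cor}
\label{cor:stab}
Let $\lambda$ be as in $(iv)$. For each $\eta>0$ there is $\gamma>0$ with the following property. Let $\vartheta$ be a symmetric solution of~\eqref{gSQG} on a time interval $[0,T)$, $T\leq\infty$, which conserves $M$, $L$ and $E$ and satisfies $0\leq\vartheta(t)\leq\lambda\one_A$. If $\|\vartheta(0)-\omega_\lambda\|_{L^1}\leq\gamma$, then $\inf_\phi\|\vartheta(t)-R_\phi\omega_\lambda\|_{L^1}\leq\eta$ for all $t\in[0,T)$.
\end{Cor}

Let us mention the limits of these results. An assumption which excludes holes is to be expected in $(ii)$, in view of the solutions with doubly connected components of~\cite{CQZZ4}. We do not know whether $(iii)$ holds for $s\in\Sigma_N$, where the polygon of point vortices is itself degenerate. For $s<1/2$, we do not exclude solutions of the level set equation $\omega=\lambda\one_{\{\psi>\mu\}}$ whose velocity is not locally integrable, although $(iv)$ shows that they cannot be maximizers. Lastly, Corollary~\ref{cor:stab} is conditional on the support remaining in $A$.

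\bigskip

Section~\ref{sec:outline} states the intermediate results and derives Theorem~\ref{thm:main} and Corollary~\ref{cor:stab} from them. These results are proved in Section~\ref{sec:details}. Appendix~\ref{sec:app} contains two Fourier computations.

\section{Outline of the proof of Theorem~\ref{thm:main}}
\label{sec:outline}

Constants $C$ and $c$ are positive and depend only on $s$ and $N$, and also on $a$ and $b$ when $\cA_\lambda$ is involved. For a bounded measurable set $D$ and a continuous $2\pi$-periodic function $f$, we set
$$P_D(x):=\int_D\frac{dy}{|x-y|^\beta},\qquad D(f):=\big\{re^{i\theta}:0\leq r<e^{f(\theta)}\big\}.$$
We call $f$ \emph{normalized} if $D(f)$ has area $\pi$ and centroid $0$, that is, if
\begin{equation}
\label{eq:norm}
\int_0^{2\pi}e^{2f}\,d\theta=2\pi,\qquad\int_0^{2\pi}e^{3f}e^{i\theta}\,d\theta=0.
\end{equation}

\subsection{The shape of a steady patch}

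We say that a $\delta$-patch is \emph{steady}, with angular velocity $\alpha$, if $K\omega\in W^{1,1}_\loc$ and $\psi$ is constant on each $\partial\Omega_j$. We denote by $z_j$ the centroid of $\Omega_j$, and we set
$$V_j:=\frac\alpha2|x|^2+\lambda\sum_{m\neq j}K\one_{\Omega_m},\qquad\text{so that}\quad\psi=c_s\lambda P_{\Omega_j}+V_j.$$

\begin{Lemma}
\label{lem:steady}
A steady $\delta$-patch is a weak solution, and it satisfies
\begin{equation}
\label{eq:force}
\alpha z_j+\lambda^2\sum_{m\neq j}\int_{\Omega_j}\int_{\Omega_m}\nabla k_s(x-y)\,dy\,dx=0\qquad\text{for all }j.
\end{equation}
Conversely, a $\delta$-patch made of Jordan domains which is a weak solution is steady.
\end{Lemma}

The heart of the proof is to turn the boundary condition into geometric information. We say that $D$ has the \emph{$t_0$-reflection property about $z$} if, for every unit vector $e$ and every $t>t_0$, the reflection across the line $\{(x-z)\cdot e=t\}$ maps $D\cap\{(x-z)\cdot e>t\}$ into $D$, up to a null set.

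\begin{Lemma}
\label{lem:chords}
Let $D$ be a non-empty open set with centroid $z$, contained in $\overline B(z,r)$, and such that $P_D\in W^{1,1}_\loc$. Let $W$ be of class $C^1$ near $\overline D$. If $P_D+W$ is constant on $\partial D$, then $D$ has the $t_0$-reflection property about $z$, with
$$t_0=\frac{(3r)^{\beta+2}}{\beta|D|}\,\|\nabla W\|_{L^\infty(D)}.$$
\end{Lemma}

The proof selects the chords of $D$ whose midpoints lie beyond a given line, and computes the force exerted on them by the other chords. This selection comes from the continuous Steiner symmetrization of Brock~\cite{Brock}, as used in~\cite{CHVY} and, for the radial symmetry of patches, in~\cite{GPSY}. Here the set is never deformed, which is why its boundary may be arbitrary. Approximate symmetry under a Lipschitz perturbation was obtained by moving planes in~\cite{CFMN} for smooth sets and the fractional mean curvature. Exact rigidity for rough sets and integrable kernels is studied in~\cite{BF}. The next lemma is of a known type, see~\cite{FK}. We prove it for measurable sets.

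\begin{Lemma}
\label{lem:graph}
Let $D$ be bounded and measurable with $|D|>0$, let $r:=\operatorname{ess\,sup}_{x\in D}|x-z|$, and let $0<\eta\leq1/6$. If $D$ has the $\eta r$-reflection property about $z$, then it coincides up to a null set with $z+D(f)$, for a Lipschitz function $f$ such that $\|f'\|_{L^\infty}\leq3\eta$.
\end{Lemma}

These lemmas show that every steady patch with small components is nearly circular, however small its area is compared with its diameter.

\begin{Prop}
\label{prop:shape}
If $\delta$ is small enough, every steady $\delta$-patch satisfies $|\alpha-\alpha_*|\leq C\delta$. Moreover, each $\Omega_j$ coincides up to a null set with $z_j+\eps D(f_j)$, where $f_j$ is normalized and $\|f_j\|_{W^{1,\infty}}\leq C\delta$, and $\psi$ is constant on the boundary of $z_j+\eps D(f_j)$.
\end{Prop}

\subsection{Existence and uniqueness of nearly circular patches}

Set $G(f)(\theta):=P_{D(f)}(e^{f(\theta)+i\theta})$. For $\Omega_j=z_j+\eps D(f_j)$, the boundary condition reads
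\begin{equation}
\label{eq:bdry}
G(f_j)(\theta)+\frac\pi{c_s}\eps^\beta\,V_j\big(z_j+\eps e^{f_j(\theta)+i\theta}\big)=\text{const}.
\end{equation}
The linearization of $G$ involves the numbers
$$\sigma_n:=\int_{-\pi}^\pi(1-\cos nh)\,\kappa_0(h)\,dh,\qquad\kappa_0(h):=|2\sin(h/2)|^{-\beta},$$
which are familiar from the bifurcation theory of patches~\cite{HH,CCG}. They increase strictly with $|n|$, by Lemma~\ref{lem:sigma} below. For $f=\sum\hat f_ne^{in\theta}$, we set
$$\|f\|_\cY:=\sum_n(1+|n|)e^{|n|}|\hat f_n|,\qquad\|f\|_\cX:=\sum_n(1+\sigma_n)(1+|n|)e^{|n|}|\hat f_n|.$$
We denote by $\cY$ and $\cX$ the corresponding Banach spaces of real even functions. Their elements are real-analytic. We need two properties of $G$. The second one only involves Lipschitz bounds, and so it applies to the functions given by Proposition~\ref{prop:shape}.

\begin{Lemma}
\label{lem:analytic}
The map $G$ is analytic from a neighbourhood of $0$ in $\cX$ to $\cY$. We have $G(0)=\sigma_1/(2s)$, and $G'(0)$ is the Fourier multiplier with symbol $\sigma_1-\sigma_n$.
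\end{Lemma}

\begin{Lemma}
\label{lem:coercive}
There is $\eta_0>0$ such that any two normalized functions $f$ and $\tilde f$ with $W^{1,\infty}$ norms at most $\eta_0$ satisfy
$$\|f-\tilde f\|_{L^2}\leq C\inf_{\mu\in\RR}\|G(f)-G(\tilde f)-\mu\|_{L^2}.$$
\end{Lemma}

The positions of the patches are governed by the point vortex equations
$$F_j(z,\alpha):=\alpha z_j+\sum_{m\neq j}\nabla k_s(z_j-z_m)=0,$$
which hold at $(p,\alpha_*)$. Consider the $\RR$-linear map
\begin{equation}
\label{def:L}
\cL(\xi,\dot\alpha):=\Big(F'(p,\alpha_*)(\xi,\dot\alpha),\ \sum_j\overline{p_j}\,\xi_j\Big),\qquad(\xi,\dot\alpha)\in\CC^N\times\RR.
\end{equation}
We define $\Sigma_N$ as the set of those $s\in(0,1)$ for which $\cL$ is not injective. Lemma~\ref{lem:polygon} below shows that $\Sigma_N$ is finite, and empty for $N\leq4$.

\begin{Prop}
\label{prop:exist}
For every large $\lambda$, there is a symmetric steady $2\eps$-patch $\omega_\lambda$, with intensity $\lambda$ and angular velocity $\alpha_\lambda$, which satisfies $(i)$ and $(v)$ of Theorem~\ref{thm:main}.
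\end{Prop}

\begin{Prop}
\label{prop:unique}
There is $\delta_0>0$ with the following property. Consider two steady $\delta_0$-patches with the same intensity. Assume that both are symmetric, or that $s\notin\Sigma_N$. Then they have the same angular velocity, and they coincide almost everywhere up to a rotation.
\end{Prop}

\subsection{The maximizers of the energy}

When $s<1/2$, it is not known in advance that the velocity of a maximizer is locally integrable, so Lemma~\ref{lem:chords} is not available. We obtain the reflection property from maximality instead.

\begin{Prop}
\label{prop:max}
Let $0<\delta<1/N$, and let $\lambda$ be large enough. Then $E$ has a maximizer on $\cA_\lambda$. After a rotation, every maximizer $\omega$ is almost everywhere equal to a symmetric steady $\delta$-patch. If $\mu$ is the value of $\psi$ on its boundary, then $\psi\geq\mu$ almost everywhere in $\{\omega=\lambda\}$, and $\psi\leq\mu$ almost everywhere in $A\cap\{\omega=0\}$.
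\end{Prop}

\subsection{Proof of Theorem~\ref{thm:main} completed}

Choose $\delta\leq\delta_0/2$ so small that Proposition~\ref{prop:exist} applies to all $\lambda\geq1/(\pi\delta^2)$. It gives $(i)$ and $(v)$, and $\omega_\lambda$ is a weak solution by Lemma~\ref{lem:steady}. Under either assumption in $(ii)$, the patch $\omega$ is steady, again by Lemma~\ref{lem:steady}. Since $\eps\leq\delta$, both $\omega$ and $\omega_\lambda$ are steady $\delta_0$-patches, and Proposition~\ref{prop:unique} gives $(ii)$ and $(iii)$.

By Propositions~\ref{prop:unique} and~\ref{prop:max}, every maximizer is a rotation of $\omega_\lambda$. Since the problem is invariant under rotations, every such rotation is a maximizer. For the last claim in $(iv)$, it remains to check that $\{\psi_\lambda=\mu_\lambda\}$ is a null set. The gradient of $P_D$ is a boundary integral when $D$ is smooth, so $\psi_\lambda$ is real-analytic in each $p_j\Omega_\lambda$ and in the exterior of these domains. It is not identically $\mu_\lambda$ in any of these connected open sets. Indeed, it tends to $+\infty$ at infinity, and $\eps^\beta(\psi_\lambda(\rho_\lambda)-\mu_\lambda)$ tends to $\frac{c_s}\pi(P_{B(0,1)}(0)-P_{B(0,1)}(1))>0$. The claim follows. \qed

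\begin{proof}[Proof of Corollary~\ref{cor:stab}]
On the set $\{0\leq\omega\leq\lambda\one_A\}$, which is weak-$\star$ compact in $L^\infty$, the functionals $M$, $L$ and $E$ are weak-$\star$ continuous, because $k_s(x-y)$ is integrable on $A\times A$. If the statement fails, we find symmetric functions $\omega_n$ in this set, at $L^1$ distance more than $\eta$ from all the rotations of $\omega_\lambda$, such that $(M,L,E)(\omega_n)\to(N,N,E(\omega_\lambda))$. By $(iv)$, a subsequence converges weak-$\star$ to some $R_\phi\omega_\lambda=\lambda\one_\Omega$. Then
$$\|\omega_n-\lambda\one_\Omega\|_{L^1}=\int_\Omega(\lambda-\omega_n)+\int_{A\setminus\Omega}\omega_n\to0,$$
which is a contradiction.
\end{proof}

\section{Details of the proofs}
\label{sec:details}

\subsection{Proof of Lemma~\ref{lem:steady}}

Let $D$ be bounded and open. A \emph{chord} of $D$ is a connected component of the intersection of $D$ with a line. Its endpoints belong to $\partial D$. A continuous $W^{1,1}$ function is absolutely continuous on almost every line of a given direction $e$. Therefore, if $u$ is continuous and of class $W^{1,1}$ near $\overline D$, and constant on $\partial D$, then
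\begin{equation}
\label{eq:chord}
\int_{D'}\partial_eu=0\qquad\text{for every measurable union $D'$ of chords of $D$ parallel to $e$}.
\end{equation}
We also have
\begin{equation}
\label{eq:self}
\int_D\nabla P_D=0\qquad\text{if }P_D\in W^{1,1}_\loc.
\end{equation}
Indeed, this holds by antisymmetry when the kernel is convolved with a radial mollifier, and the gradients of the mollified potentials converge in $L^1_\loc$.

Let $\omega$ be steady, with $\psi=\mu_j$ on $\partial\Omega_j$. We apply~\eqref{eq:chord} in $\Omega_j$ to $\partial_1((\psi-\mu_j)\partial_2\varphi)$ and to $\partial_2((\psi-\mu_j)\partial_1\varphi)$. Subtracting and summing over $j$ gives~\eqref{eq:weak}. Next, $V_j$ is smooth near $\overline{\Omega_j}$, so $P_{\Omega_j}\in W^{1,1}_\loc$. By~\eqref{eq:chord} and~\eqref{eq:self}, we get $\int_{\Omega_j}\nabla V_j=0$, which is~\eqref{eq:force}.

Conversely, assume that~\eqref{eq:weak} holds and that $\Omega_j$ is a Jordan domain. Using a cut-off function, we see that the integrable field $\one_{\Omega_j}\nabla\psi$ is curl free on $\RR^2$. Hence it is the gradient of some $\Phi\in W^{1,1}_\loc$. Both $\Omega_j$ and its exterior are connected, so we may assume that $\Phi=0$ in the exterior and $\Phi=\psi-\mu_j$ in $\Omega_j$, for some $\mu_j$. Suppose that $|\psi-\mu_j|>\tau>0$ on a disc $U$ centred on $\partial\Omega_j$. The gradient of $\min(|\Phi|,\tau)$ then vanishes almost everywhere in $U$, both in $\Omega_j$ and in its complement. This function is thus constant in $U$. But it equals $\tau$ in $U\cap\Omega_j$ and $0$ in $U\setminus\overline{\Omega_j}$, and both sets are open and non-empty. Hence $\psi=\mu_j$ on $\partial\Omega_j$. \qed

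\subsection{Proof of Lemma~\ref{lem:chords}}

We may assume that $z=0$ and $e=(1,0)$. Let $d:=3r$, and set
\begin{equation}
\label{def:g}
g(x):=|x|^{-\beta}+\frac\beta2d^{-\beta-2}|x|^2-\Big(1+\frac\beta2\Big)d^{-\beta}\quad\text{if }|x|\leq d,\qquad g(x):=0\quad\text{if }|x|>d.
\end{equation}
This function is integrable, radial and non-increasing. Since $D$ has centroid $0$,
\begin{equation}
\label{eq:split}
g\star\one_D=P_D+\frac\beta2d^{-\beta-2}|D|\,|x|^2+\text{const}\qquad\text{in }B(0,2r).
\end{equation}
Fix $t>t_0$. Let $D_+$ be the union of the horizontal chords of $D$ whose midpoint lies in $\{x_1>t\}$, and let $D_-:=D\setminus D_+$. These are Borel sets, since the endpoints of the chord through $x$ are semicontinuous functions of $x\in D$. We claim that
\begin{equation}
\label{eq:attract}
\int_{D_+}\partial_1(g\star\one_D)\leq0.
\end{equation}
Let $\tilde g$ be the convolution of $g$ with a radial non-increasing mollifier. It is smooth, radial and non-increasing. Take two horizontal chords $I\subset D_+$ and $J\subset D_-$, and let $(m,y)$ be the difference of their midpoints, so that $m>0$. Let $q$ be the convolution of the indicator functions of two centred intervals of lengths $|I|$ and $|J|$. It is even, and non-increasing on $\RR_+$. Since $\partial_1\tilde g(w,y)$ is odd in $w$ and non-positive for $w>0$,
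$$\int_I\int_J\partial_1\tilde g(x-x')\,dx_1'\,dx_1=\int_0^\infty\partial_1\tilde g(w,y)\big(q(w-m)-q(w+m)\big)\,dw\leq0.$$
We sum over the chords of two given lines, and integrate with respect to the lines. As $\partial_1\tilde g$ is bounded, Fubini's theorem gives $\int_{D_+}\partial_1(\tilde g\star\one_{D_-})\leq0$. On the other hand, $\int_{D_+}\partial_1(\tilde g\star\one_{D_+})=0$ by antisymmetry. So~\eqref{eq:attract} holds for $\tilde g$. It holds for $g$ as well, because $g\star\one_D\in W^{1,1}(B(0,2r))$ by~\eqref{eq:split}.

Now~\eqref{eq:chord} gives $\int_{D_+}\partial_1P_D=-\int_{D_+}\partial_1W$, and the definition of $D_+$ gives $\int_{D_+}x_1\geq t|D_+|$. Inserting~\eqref{eq:split} into~\eqref{eq:attract}, we obtain
$$\Big(\beta d^{-\beta-2}|D|\,t-\|\nabla W\|_{L^\infty(D)}\Big)|D_+|\leq0.$$
Since $t>t_0$, the set $D_+$ is null. Finally, let $x\in D_-$ with $x_1>t$, and let $u<v$ be the abscissas of the endpoints of its chord. Then $u+v\leq2t$, so that $u<2t-x_1<x_1$. The reflection of $x$ thus lies on the same chord. \qed

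\subsection{Proof of Lemma~\ref{lem:graph}}

Take $z=0$, and let $D^1$ be the set of points where $D$ has density one. It differs from $D$ by a null set, and $\sup_{D^1}|x|=r$. We claim that
\begin{equation}
\label{eq:cone}
x\in D^1\quad\text{and}\quad|x|^2-|x'|^2>2\eta r|x-x'|\qquad\Longrightarrow\qquad x'\in D^1.
\end{equation}
The inequality means that the bisector of $x$ and $x'$ bounds a half-plane $H=\{y\cdot e>t\}$ containing $x$, with $t>\eta r$. Denote by $y^*$ the reflection of $y$ across $\partial H$. If $\chi$ is the indicator function of a disc centred at $0$, then
$$\chi\star\one_D(x')-\chi\star\one_D(x)=\int_H\big(\one_D(y^*)-\one_D(y)\big)\big(\chi(x-y)-\chi(x'-y)\big)\,dy\geq0,$$
since both factors are non-negative almost everywhere. This proves~\eqref{eq:cone}.

As $|x-x'|\leq|x|+|x'|$, the claim applies whenever $|x'|<|x|-2\eta r$. Hence $B(0,(1-2\eta)r)\subset D^1$. It also applies when $x'\in[0,x)$ and $|x|+|x'|>2\eta r$. Hence $D^1$ is star-shaped, with a radial function $R(\theta)\in[(1-2\eta)r,r]$. Suppose that $R:=R(\theta)>R':=R(\theta')$. Let $x\to Re^{i\theta}$ in $D^1$, and $x'\to R'e^{i\theta'}$ outside $D^1$. By~\eqref{eq:cone},
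$$R^2-R'^2\leq2\eta r\big(R-R'+r|\theta-\theta'|\big).$$
Since $R+R'-2\eta r\geq(2-6\eta)r\geq r$, we get $R-R'\leq2\eta r|\theta-\theta'|$. The function $f=\log R$ is therefore Lipschitz, with constant at most $2\eta/(1-2\eta)\leq3\eta$. \qed

\subsection{Proof of Proposition~\ref{prop:shape}}

Comparing~\eqref{eq:force} with $F_j(p,\alpha_*)=0$ gives $|\alpha-\alpha_*|\leq C\delta$. In particular, $|\nabla V_j|\leq C$ in $\Omega_j$. We apply Lemma~\ref{lem:chords} with $D=\Omega_j$, $W=V_j/(c_s\lambda)$ and $r=\sup_{\Omega_j}|x-z_j|\leq2\delta$. Since $\lambda|\Omega_j|=1$, we find $t_0\leq Cr^{\beta+2}\leq C\delta r$. By Lemma~\ref{lem:graph}, $\Omega_j$ coincides up to a null set with $\Omega_j':=z_j+\eps D(f_j)$, where $\|f_j'\|_{L^\infty}\leq C\delta$. The function $f_j$ is normalized by the definitions of $\eps$ and $z_j$. By~\eqref{eq:norm}, it vanishes somewhere, so that $\|f_j\|_{L^\infty}\leq C\delta$.

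The open set $\Omega_j$ lies in the interior of $\overline{\Omega_j'}$, which is $\Omega_j'$, and it is dense in $\Omega_j'$. Hence $\partial\Omega_j'\subset\partial\Omega_j$, and $\psi$ is constant on $\partial\Omega_j'$. \qed

\subsection{Proof of Lemma~\ref{lem:analytic}}

Polar coordinates centred at a point of the unit circle give $G(0)=\frac1{2s}\int_{-\pi/2}^{\pi/2}(2\cos\phi)^{2s}d\phi=\sigma_1/(2s)$. Set $\Delta_hf(\theta):=f(\theta+h)-f(\theta)$. In the integral defining $G(f)(\theta)$, we write $y=e^{f(\theta)+t+i(\theta+h)}$, with $|h|<\pi$ and $t<\Delta_hf(\theta)$. We obtain
\begin{equation}
\label{eq:G}
G(f)=e^{2sf}\bigg(G(0)+\int_{-\pi}^\pi\int_0^{\Delta_hf}\kappa(h,t)\,dt\,dh\bigg),
\end{equation}
where
\begin{equation}
\label{def:kappa}
\kappa(h,t):=\frac{e^{2t}}{|1-e^{t+ih}|^\beta}=\kappa_0(h)\,e^{(1+s)t}\bigg(1+\frac{\sinh^2(t/2)}{\sin^2(h/2)}\bigg)^{s-1}.
\end{equation}
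For complex $t$ with $|t|\leq|h|/4$, we have $|\sinh(t/2)|\leq\frac12|\sin(h/2)|$. The last expression in~\eqref{def:kappa} is therefore holomorphic in this disc, and bounded by $C\kappa_0(h)$. By the Cauchy estimates,
$$\int_0^\tau\kappa(h,t)\,dt=\sum_{m\geq1}b_m(h)\tau^m,\qquad b_1=\kappa_0,\qquad|b_m(h)|\leq\frac Cm\,\kappa_0(h)\Big(\frac4{|h|}\Big)^{m-1}.$$
Let $\|f\|_\cW:=\sum e^{|n|}|\hat f_n|$. For arbitrary periodic functions, we have
$$\|u_1\cdots u_m\|_\cY\leq\sum_j\|u_j\|_\cY\prod_{l\neq j}\|u_l\|_\cW,\qquad\|\Delta_hf\|_\cW\leq|h|\,\|f\|_\cY,\qquad\int_{-\pi}^\pi\kappa_0(h)\|\Delta_hf\|_\cY\,dh\leq C\|f\|_\cX.$$
The last bound follows from~\eqref{eq:weight} below. Consequently,
$$\bigg\|\int_{-\pi}^\pi b_m(h)\,\Delta_hf_1\cdots\Delta_hf_m\,dh\bigg\|_\cY\leq C4^m\prod_j\|f_j\|_\cX.$$
The double integral in~\eqref{eq:G} is thus a convergent power series near $0$ in $\cX$. The norm of $\cY$ is an algebra norm, and $G(f)$ is real and even when $f$ is. Hence $G$ is analytic with values in $\cY$. Its linear part is $\sigma_1f+\int\kappa_0(h)\Delta_hf\,dh$, whose symbol is $\sigma_1-\sigma_n$. \qed

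\subsection{Proof of Lemma~\ref{lem:coercive}}

Let $\eta\leq1/4$ bound the $W^{1,\infty}$ norms of $f$ and $\tilde f$. Set $v:=f-\tilde f$ and $w:=v-\hat v_0$. Subtracting the conditions~\eqref{eq:norm} for $f$ and $\tilde f$ gives
\begin{equation}
\label{eq:low}
|\hat v_0|+|\hat v_1|+|\hat v_{-1}|\leq C\eta\|v\|_{L^2}.
\end{equation}
For real $t$ with $|t|\leq\eta|h|$, formula~\eqref{def:kappa} yields
\begin{equation}
\label{eq:kappa}
\kappa(h,t)=(1+O(\eta))\kappa_0(h),\qquad\kappa(h,t)-\kappa(-h,-t)=O(\eta|h|)\kappa_0(h).
\end{equation}
Since $|h|\kappa_0(h)$ is integrable, the double integral in~\eqref{eq:G} is $O(\eta)$. It follows that
$$G(f)(\theta)-G(\tilde f)(\theta)=(\sigma_1+O(\eta))\,v(\theta)+\int J(\theta,\theta')\big(w(\theta')-w(\theta)\big)\,d\theta',$$
where, with $\theta'=\theta+h$ and $|h|<\pi$,
$$J(\theta,\theta'):=e^{2s\tilde f(\theta)}\int_0^1\kappa\big(h,\Delta_h(\tilde f+\tau v)(\theta)\big)\,d\tau.$$
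By~\eqref{eq:kappa}, we have $J(\theta,\theta')=(1+O(\eta))\kappa_0(h)$ and $J(\theta,\theta')-J(\theta',\theta)=O(\eta|h|)\kappa_0(h)$. Write $w$ and $w_1$ for $w(\theta)$ and $w(\theta')$. All the integrals below converge absolutely, because $w$ is Lipschitz. We have
\begin{align*}
-\iint J\,(w_1-w)\,w&=\frac12\iint J\,(w_1-w)^2-\frac14\iint\big(J(\theta,\theta')-J(\theta',\theta)\big)(w_1^2-w^2)\\
&\geq(1-C\eta)\,2\pi\sum_n\sigma_n|\hat v_n|^2-C\eta\|v\|_{L^2}^2.
\end{align*}
We now use~\eqref{eq:low} and the inequality $\sigma_n\geq\sigma_2$ for $|n|\geq2$. Since $w$ has mean zero, we obtain, for every $\mu\in\RR$,
$$-\int\big(G(f)-G(\tilde f)-\mu\big)\,w\,d\theta\geq(\sigma_2-\sigma_1-C\eta)\|v\|_{L^2}^2.$$
As $\sigma_2>\sigma_1$ and $\|w\|_{L^2}\leq\|v\|_{L^2}$, the result follows when $\eta$ is small. \qed

\subsection{Proof of Proposition~\ref{prop:exist}}

We look for $\Omega_j=p_j(\rho+\eps D(f))$, with $\rho$ real and $f\in\cX$. Set
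$$V(x):=\frac\alpha2|x|^2+\frac1\pi\sum_{j=1}^{N-1}\int_{D(f)}k_s\big(x-p_j(\rho+\eps y)\big)\,dy.$$
This function is even in $x_2$. Let $\Pi$ be the projection on the Fourier modes $|n|\geq2$. We treat $\eps$ and $\nu$ as independent small parameters, and we solve for $(f,\rho,\alpha)$ the system
\begin{gather}
\Pi\Big[G(f)+\frac\pi{c_s}\nu\,V\big(\rho+\eps e^{f+i\theta}\big)\Big]=0,\qquad\int e^{2f}d\theta=2\pi,\qquad\int e^{3f}\cos\theta\,d\theta=0,\label{eq:sys1}\\
\rho^2+\frac{\eps^2}{4\pi}\int e^{4f}d\theta=1,\qquad\int_{D(f)}\partial_1V(\rho+\eps y)\,dy=0.\label{eq:sys2}
\end{gather}
We parametrize $D(f)$ by $y=\tau e^{f(\theta')+i\theta'}$, with $0\leq\tau<1$. Since $k_s$ is analytic near the points $1-p_j$, $j\neq0$, and since the norm of $\cY$ is an algebra norm, the terms containing $V$ depend analytically on $(f,\rho,\alpha,\eps)$ near $(0,1,\alpha_*,0)$. By Lemma~\ref{lem:analytic}, the system is analytic with values in $\Pi\cY\times\RR^4$.

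For $\eps=\nu=0$, it is solved by $(0,1,\alpha_*)$, and its differential with respect to $(f,\rho,\alpha)$ at that point is triangular. The linearization of~\eqref{eq:sys1} only involves $f$. It is an isomorphism from $\cX$ onto $\Pi\cY\times\RR^2$, because $\sigma_n-\sigma_1\geq c(1+\sigma_n)$ for $|n|\geq2$. The two equations in~\eqref{eq:sys2} then determine $\rho$ and $\alpha$ in turn. The implicit function theorem provides a solution which tends to $(0,1,\alpha_*)$ as $(\eps,\nu)\to0$. We take $\nu=\eps^\beta$.

The resulting patch has $\lambda|\Omega_j|=1$ and $L=N$. Its boundary is analytic, and has positive curvature since $f\to0$ in $C^2$. The gradient of $P_{\Omega_0}$ is the convolution of $|x|^{-\beta}$ with a finite measure carried by $\partial\Omega_0$, so $K\omega\in W^{1,1}_\loc$. By~\eqref{eq:sys1}, we have $\psi=\mu+\mu'\cos\theta$ on $\partial\Omega_0$, for two numbers $\mu$ and $\mu'$. By~\eqref{eq:self}, \eqref{eq:sys2} and the divergence theorem,
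$$0=\int_{\Omega_0}\partial_1\psi=\eps\mu'\int_0^{2\pi}\cos\theta\,\big(e^{f}\sin\theta\big)'\,d\theta=\eps\mu'(\pi+o(1)).$$
Hence $\mu'=0$, and the patch is steady.

We turn to the expansions. Since $f$ is normalized, the terms of order $\eps$ vanish in all the integrals over $D(f)$. So~\eqref{eq:sys2} gives $\rho=1+O(\eps^2)$, $\nabla V(\rho)=O(\eps^2)$ and $\alpha=\alpha_*+O(\eps^2)$. In particular, the patch is a $2\eps$-patch. We also have
$$D^2V(\rho)=\alpha_*\,\mathrm{Id}+\sum_{n=1}^{N-1}D^2k_s(1-p_n)+O(\eps^2).$$
Let $T:=\sum_{n=1}^{N-1}\ell_n^{-\beta-2}\cos(2\pi n/N)$. Taylor's formula and~\eqref{eq:hess} below yield, in $\cY$,
$$\Pi\,V\big(\rho+\eps e^{f+i\theta}\big)=-c_s(1-s)(2-s)T\eps^2\cos2\theta+O\big(\eps^3+\eps^2\|f\|_\cX\big).$$
The modes $0$ and $\pm1$ of $f$ are $O(\|f\|_\cX^2)$. Therefore~\eqref{eq:sys1} gives first $\|f\|_\cX=O(\nu\eps^2)$, and then
$$f=-\frac{\pi(1-s)(2-s)T}{\sigma_2-\sigma_1}\,\nu\eps^2\cos2\theta+O(\nu\eps^3)\quad\text{in }\cX,\qquad\mu=\frac{c_s}\pi\eps^{-\beta}G(0)+O(1).$$
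The values of $\sigma_1$ and $\sigma_2$ in Lemma~\ref{lem:sigma} lead to the formulas in $(v)$. \qed

\subsection{Proof of Proposition~\ref{prop:unique}}

Consider two steady $\delta$-patches, described by Proposition~\ref{prop:shape} through $(z_j,f_j,\alpha)$ and $(\tilde z_j,\tilde f_j,\tilde\alpha)$. After rotating each of them by an angle $O(\delta)$, we may assume that $\sum\overline{p_j}z_j$ and $\sum\overline{p_j}\tilde z_j$ are real. Set $\xi_j:=z_j-\tilde z_j$, $\dot\alpha:=\alpha-\tilde\alpha$, and
$$\Theta_1:=\max_j|\xi_j|+|\dot\alpha|,\qquad\Theta_2:=\max_j\|f_j-\tilde f_j\|_{L^2}.$$
The sets $D(f_j)$ and $D(\tilde f_j)$ have the same area, and their symmetric difference has area at most $C\Theta_2$. For every Lipschitz function $u$, we thus have
\begin{equation}
\label{eq:osc}
\bigg|\int_{D(f_j)}u(\eps y)\,dy-\int_{D(\tilde f_j)}u(\eps y)\,dy\bigg|\leq C\eps\,\Theta_2\,\|\nabla u\|_{L^\infty(B(0,2\eps))}.
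\end{equation}
In particular, $|V_j-\tilde V_j|\leq C(\Theta_1+\eps\Theta_2)$ near $p_j$, where the gradients of $V_j$ and $\tilde V_j$ are bounded by $C$. We subtract the equations~\eqref{eq:bdry} for the two patches, and apply Lemma~\ref{lem:coercive}. This gives $\Theta_2\leq C\eps^\beta(\Theta_1+\eps\Theta_2)$, and so $\Theta_2\leq C\Theta_1$ when $\delta$ is small.

Next, we write~\eqref{eq:force} as
$$F_j(z,\alpha)=-\frac1{\pi^2}\sum_{m\neq j}\int_{D(f_j)}\int_{D(f_m)}\Big(\nabla k_s\big(z_j-z_m+\eps(y-y')\big)-\nabla k_s(z_j-z_m)\Big)\,dy'\,dy.$$
By~\eqref{eq:osc}, the right-hand sides for the two patches differ by $O(\eps\Theta_1+\eps\Theta_2)$. Since both $(z,\alpha)$ and $(\tilde z,\tilde\alpha)$ are within $C\delta$ of $(p,\alpha_*)$, the left-hand sides differ by $F_j'(p,\alpha_*)(\xi,\dot\alpha)+O(\delta\Theta_1)$. Finally, the constraint $L=N$ reads
$$\sum_j|z_j|^2+\frac{\eps^2}\pi\sum_j\int_{D(f_j)}|y|^2\,dy=N.$$
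It follows that the real number $\sum\overline{p_j}\xi_j$ is $O(\delta\Theta_1+\eps^2\Theta_2)$. As $\eps\leq\delta$, we have proved that
$$|\cL(\xi,\dot\alpha)|\leq C\delta\,\Theta_1.$$
If $s\notin\Sigma_N$, the map $\cL$ is injective. If both patches are symmetric, then $\xi_j=p_j\xi_0$, and $\cL$ is injective on the space of such pairs $(\xi,\dot\alpha)$ by Lemma~\ref{lem:polygon}. In both cases $\Theta_1\leq C\delta\Theta_1$. For small $\delta$, this forces $\Theta_1=\Theta_2=0$. \qed

\subsection{Proof of Proposition~\ref{prop:max}}

For large $\lambda$, the set $\cA_\lambda$ contains $\varpi:=\lambda\sum_j\one_{B(p_j\rho,\eps)}$, with $\rho^2=1-\eps^2/2$. It is weak-$\star$ compact and $E$ is weak-$\star$ continuous on it, so a maximizer $\omega$ exists. In what follows, $o(1)$ refers to the limit $\lambda\to\infty$, uniformly over all maximizers. We use three elementary facts.

First, $k_s$ is positive definite, so that
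\begin{equation}
\label{eq:convex}
E(\omega+\varphi)=E(\omega)+\int\varphi\,K\omega+E(\varphi),\qquad E(\varphi)>0\text{ if }\varphi\neq0.
\end{equation}
Second, the bathtub principle~\cite[Theorem~1.14]{LL} gives
\begin{equation}
\label{eq:bathtub}
\|K\varphi\|_{L^\infty}\leq C\eps^{-\beta}\|\varphi\|_{L^1}^s\qquad\text{if }|\varphi|\leq C\lambda.
\end{equation}
Third, let $\omega'$ be symmetric and supported within distance $o(1)$ of the points $p_j$, with $0\leq\omega'\leq\lambda$, $M(\omega')=N$ and $|L(\omega')-N|\leq Cm$, where $m=o(1)$. Translating its $j$-th piece by $\tau p_j$ changes $L$ by $(2N+o(1))\tau+N\tau^2$. Some $\tau=O(m)$ therefore produces an element of $\cA_\lambda$. Only the interactions between distinct pieces are modified, and they change by $O(m)$. By maximality,
\begin{equation}
\label{eq:compare}
E(\omega')\leq E(\omega)+Cm.
\end{equation}

\emph{Step 1. Concentration.} Cut the plane into $N$ sectors of opening $2\pi/N$, starting from a uniformly distributed angle. Two points $x,y\in A$ fall into different sectors with probability at most $C|x-y|$. For some choice of the angle, the interaction energy between different sectors is thus at most
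$$C\iint|x-y|\,k_s(x-y)\,\omega(x)\omega(y)\,dx\,dy\leq C\sqrt\eps\,E(\omega)+C\eps^{-\beta/2}=o(\eps^{-\beta}).$$
Here we have split the integral at $|x-y|=\sqrt\eps$, and used~\eqref{eq:bathtub}. Let $\omega^0$ be the restriction of $\omega$ to one sector, so that $M(\omega^0)=L(\omega^0)=1$. Since $E(\omega)\geq E(\varpi)\geq NE(\lambda\one_{B(0,\eps)})$, we get $E(\omega^0)\geq E(\lambda\one_{B(0,\eps)})-o(\eps^{-\beta})$.

We now invoke the quantitative Riesz inequality of Frank and Lieb~\cite[Theorem~4]{FL}. After scaling, it states that every function $\varphi$ with $0\leq\varphi\leq\lambda$ and $M(\varphi)=1$ satisfies
$$E(\varphi)\leq E(\lambda\one_{B(0,\eps)})-c\,\eps^{-\beta}\inf_{z\in\RR^2}\|\varphi-\lambda\one_{B(z,\eps)}\|_{L^1}^2.$$
Hence $\|\omega^0-\lambda\one_{B(z,\eps)}\|_{L^1}=o(1)$ for some $z$. Since $\omega^0$ is supported in $A$ and $L(\omega^0)=1$, we have $|z|=1+o(1)$. After a rotation, $z$ is real and positive, and
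\begin{equation}
\label{eq:L1}
\Big\|\omega-\lambda\sum_j\one_{B(p_jz,\eps)}\Big\|_{L^1}=o(1).
\end{equation}

\emph{Step 2. Localization.} We use the mass transfer argument of~\cite[Proposition~2]{GGS}. Let $U_r:=\bigcup_jB(p_jz,r\eps)$. By~\eqref{eq:bathtub} and~\eqref{eq:L1},
$$\eps^\beta K\omega\geq c_s3^{-\beta}-o(1)\quad\text{in }U_2,\qquad\eps^\beta K\omega\leq c_s4^{-\beta}+o(1)\quad\text{outside }U_5.$$
Let $m=o(1)$ be the mass of $\omega$ outside $U_5$. Since $\int_{U_2}(\lambda-\omega)\geq3N$, we can remove this mass and add it symmetrically inside $U_2$ without exceeding $\lambda$. The resulting function $\omega'$ satisfies $|L(\omega')-N|\leq Cm$ and, by~\eqref{eq:convex}, $E(\omega')\geq E(\omega)+cm\eps^{-\beta}$. For large $\lambda$, this is compatible with~\eqref{eq:compare} only if $m=0$. So $\omega$ vanishes outside $U_5$.

\emph{Step 3. The maximizer is a patch.} Suppose that $\{\tau<\omega<\lambda-\tau\}$ has positive measure for some $\tau>0$. This set then carries a symmetric function $\varphi\neq0$ with $|\varphi|\leq\tau$ and $M(\varphi)=L(\varphi)=0$. Both $\omega\pm\varphi$ lie in $\cA_\lambda$, and one of them has a larger energy than $\omega$ by~\eqref{eq:convex}. This is impossible. Hence $\omega=\lambda\sum_j\one_{p_j\Omega}$, with $\Omega\subset B(z,5\eps)$ measurable.

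\emph{Step 4. The reflection property.} Let $z_0$ be the centroid of $\Omega$, and let $r:=\operatorname{ess\,sup}_\Omega|x-z_0|\leq10\eps$. Fix a unit vector $e$ and $t>0$. Let $H:=\{(y-z_0)\cdot e>t\}$, let $y^*$ be the reflection of $y$ across $\partial H$, and set
$$Z:=\{y\in\Omega\cap H:y^*\notin\Omega\},\qquad\Omega':=(\Omega\setminus Z)\cup Z^*,\qquad m:=\lambda\int_Z\dist(y,\partial H)\,dy.$$
Thus $\Omega'$ is the polarization of $\Omega$, and $m\leq r$. For $y\in H$, we have $|y^*-z_0|^2=|y-z_0|^2-4t\dist(y,\partial H)$. Hence $\Omega'\subset\overline B(z_0,r)$ up to a null set, and the variance of the probability density $\lambda\one_{\Omega'}$ is smaller than that of $\lambda\one_\Omega$ by at least $4tm$.

Let $g$ be given by~\eqref{def:g}, with $d=3r$, and let $u_\pm(y):=\one_\Omega(y)\pm\one_\Omega(y^*)$. Then
$$\iint_{\Omega\times\Omega}g(x-y)\,dx\,dy=\frac12\sum_\pm\iint_{H\times H}\big(g(x-y)\pm g(x-y^*)\big)u_\pm(x)u_\pm(y)\,dx\,dy.$$
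Passing to $\Omega'$ preserves $u_+$ and replaces $u_-$ by $-|u_-|$. Since $g(x-y)\geq g(x-y^*)$ on $H\times H$, this integral does not decrease. Going back to $k_s$ by means of~\eqref{def:g}, we find
$$E(\lambda\one_{\Omega'})\geq E(\lambda\one_\Omega)+2c_s\beta\,d^{-\beta-2}\,tm.$$
Each point $y\in Z$ has moved by $2\dist(y,\partial H)$. So the impulse, and the interactions between distinct pieces, change by $O(m)$ when $\omega$ is replaced by $\omega':=\lambda\sum_j\one_{p_j\Omega'}$. By~\eqref{eq:compare}, we obtain $tm\leq Cr^{\beta+2}m$. Thus $Z$ is null as soon as $t>Cr^{\beta+2}$. Since $r^{\beta+1}=o(1)$, Lemma~\ref{lem:graph} applies, and we may assume that $\Omega$ is an open Lipschitz domain. Then $\omega$ is a $\delta$-patch. Moreover, $K\omega\in W^{1,1}_\loc$ since $\Omega$ has finite perimeter.

\emph{Step 5. The boundary condition.} By~\eqref{eq:convex}, $\omega$ also maximizes the linear functional $\varphi\mapsto\int\varphi\,K\omega$ on $\cA_\lambda$. Let $\mathcal C$ be the set of symmetric functions $\varphi$ with $0\leq\varphi\leq\lambda\one_A$. The point $(N,N,\int\omega K\omega)$ lies on the boundary of the convex set
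$$\Big\{\big(M(\varphi),L(\varphi),\tau\big):\varphi\in\mathcal C,\ \tau\leq\int\varphi\,K\omega\Big\}\subset\RR^3.$$
By varying the radius and the centre of the discs in $\varpi$, we see that $(N,N)$ is interior to the image of $\mathcal C$ under $(M,L)$. A supporting plane at this point is therefore not vertical. This provides $\alpha$ and $\mu$ such that $\omega$ maximizes $\int\varphi\,(\psi-\mu)$ over $\mathcal C$, where $\psi=K\omega+\alpha|x|^2/2$. Since $\psi$ is symmetric, we get $\psi\geq\mu$ almost everywhere in $\{\omega=\lambda\}$, and $\psi\leq\mu$ almost everywhere in $A\cap\{\omega=0\}$. As $\psi$ is continuous and $\Omega$ is a Lipschitz domain interior to $A$, we conclude that $\psi=\mu$ on $\partial\Omega$. \qed

\appendix
\section{Two Fourier computations}
\label{sec:app}

We first collect the properties of the numbers $\sigma_n=\sigma_{-n}$.

\begin{Lemma}
\label{lem:sigma}
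We have $\sigma_0=0$, $\sigma_1=\pi\Gamma(1+2s)/\Gamma(1+s)^2$, and
$$\sigma_{n+1}-\sigma_n=\sigma_1\prod_{j=1}^n\frac{j-s}{j+s}\qquad\text{for }n\geq1.$$
Moreover,
\begin{equation}
\label{eq:weight}
\int_{-\pi}^\pi|e^{inh}-1|\,\kappa_0(h)\,dh\leq C\sigma_n.
\end{equation}
\end{Lemma}

\begin{proof}
Setting $h=2t$, we find for $n\geq0$
$$d_n:=\sigma_{n+1}-\sigma_n=4\int_0^{\pi/2}\sin((2n+1)t)\,(2\sin t)^{2s-1}\,dt.$$
For $n=0$, this is a Beta integral, which gives $\sigma_1$. For $n\geq1$, we integrate over $(0,\pi/2)$ the identity
$$\big(\sin(2nt)(\sin t)^{2s}\big)'=\Big((n+s)\sin((2n+1)t)-(n-s)\sin((2n-1)t)\Big)(\sin t)^{2s-1}.$$
This yields $(n+s)d_n=(n-s)d_{n-1}$, and the product formula follows. In particular, $d_n\geq c(n+1)^{-2s}$. For $n\geq1$, the integral in~\eqref{eq:weight} is at most
$$Cn\int_0^{1/n}h^{2s-1}dh+C\int_{1/n}^\pi h^{2s-2}dh\leq C\sum_{j=1}^nj^{-2s}\leq C\sigma_n.\qedhere$$
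\end{proof}

We finally study the map $\cL$ of~\eqref{def:L}. The diagonalization by a discrete Fourier transform is classical, and goes back to Havelock~\cite{Hav} for the Euler equation.

\begin{Lemma}
\label{lem:polygon}
For every $s$, the map $\cL$ is injective on the space of pairs $(\xi,\dot\alpha)$ with $\xi_j=p_j\xi_0$. The set $\Sigma_N$ is finite, and it is empty for $N\leq4$.
\end{Lemma}

\begin{proof}
In complex notation,
\begin{equation}
\label{eq:hess}
D^2k_s(w)\,v=c_s\beta|w|^{-\beta-2}\Big(\frac\beta2\,v+\Big(1+\frac\beta2\Big)\frac w{\overline w}\,\overline v\Big),\qquad\text{and}\qquad\frac w{\overline w}=-p_j^2\,p_n\ \text{ for }w=p_j-p_{j+n}.
\end{equation}
Let
$$S_m=S_m(\beta):=\sum_{n=1}^{N-1}\ell_n^{-\beta-2}\Big(1-\cos\frac{2\pi mn}N\Big),$$
so that $\alpha_*=c_s\beta S_1$. Suppose that $\cL(\xi,\dot\alpha)=0$, and write $\xi_j=p_j\zeta_j$. By~\eqref{eq:hess},
$$\frac{\dot\alpha}{c_s\beta}+S_1\zeta_j+\sum_{n=1}^{N-1}\ell_n^{-\beta-2}\Big(\frac\beta2\big(\zeta_j-p_n\zeta_{j+n}\big)+\Big(1+\frac\beta2\Big)\big(\overline{\zeta_{j+n}}-p_n\overline{\zeta_j}\big)\Big)=0.$$
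We expand $\zeta_j=\sum_m\hat\zeta_m\,p_j^m$, with $m$ taken modulo $N$. The last component of $\cL$ gives $\hat\zeta_0=0$, and summing the previous equations over $j$ then gives $\dot\alpha=0$. This proves the first claim. For $m\neq0$, we obtain
$$\Big(S_1+\frac\beta2S_{m+1}\Big)\hat\zeta_m+\Big(1+\frac\beta2\Big)(S_1-S_m)\,\overline{\hat\zeta_{-m}}=0.$$
Together with the conjugate of the equation for $-m$, this implies $\hat\zeta_m=0$, unless the determinant
$$Q_m(\beta):=\Big(S_1+\frac\beta2S_{m+1}\Big)\Big(S_1+\frac\beta2S_{m-1}\Big)-\Big(1+\frac\beta2\Big)^2(S_1-S_m)^2$$
vanishes. We always have $Q_{\pm1}>0$, which settles the cases $N=2$ and $N=3$. For $N=4$, we have $2S_1-S_2=2^{-\beta}$, and so $Q_2=(1+\beta/2)^2S_2(2S_1-S_2)>0$.

In general, $Q_m$ is an entire function of $\beta$. It has finitely many zeros in $[0,2]$ unless it vanishes identically. For $0<m<N$, we have $S_m(0)=m(N-m)/2$, whence $Q_m(0)=S_m(0)(N-1-S_m(0))$. This is zero only if $(m-2)(N-m-2)=2$, that is, if $N=7$ and $m\in\{3,4\}$. In that case we take $\beta=2$. The identities
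$$S_1(2)=\frac{N^2-1}{24},\qquad S_{m+1}(2)-2S_m(2)+S_{m-1}(2)=2S_1(2)-S_m(0)$$
give $S_1(2)=2$, $S_2(2)=5$ and $S_3(2)=S_4(2)=7$. Hence $Q_3(2)=Q_4(2)=-37\neq0$.
\end{proof}

\end{document}
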